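# DISTANCE- AND FREQUENCY-DEPENDENT ELECTRON-PHONON INTERACTIONS IN A DIMER WITH EXACT ORBITALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the six electron-phonon couplings of a one-orbital dimer from the exact solutions of the two-centre problem. No trial orbital is used, and the ionic potential need only be Coulombic outside a core. One frequency-dependent Hamiltonian contains the adiabatic and the anti-adiabatic limits, and only its two-body terms change between them. For a long dimer we evaluate every coupling in terms of atomic constants, with proved error estimates. The correlated-hopping coupling is the Su-Schrieffer-Heeger (SSH) coupling multiplied by $U_0(e^{\omega\tau}-1)/2\omega$, where $U_0$ is the on-site repulsion, $\omega$ the phonon frequency and $\tau$ the tunnelling time. The coupling from the on-site repulsion decays as a power of the distance. For bare Coulomb ions both eventually exceed the SSH coupling, which reverses the order found with Gaussian orbitals.

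## 1. The Model.

A symmetric dimer with one orbital per site has the electronic Hamiltonian

$$
\begin{aligned}
H_{el}={}&\epsilon(n_1+n_2)+\sum_\sigma[t+X(n_{1,-\sigma}+n_{2,-\sigma})](c^\dagger_{1\sigma}c_{2\sigma}+H.c.)\\
&+U\sum_i n_{i\uparrow}n_{i\downarrow}+Vn_1n_2+J\,\mathcal O_J,
\end{aligned}\tag{1}
$$

with $\mathcal O_J=-\frac12n_1n_2-2\mathbf S_1\cdot\mathbf S_2+(c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}c_{2\downarrow}c_{2\uparrow}+H.c.)$. Each parameter depends on the dimer length $a$, and so couples the electrons to the stretching vibration.

Acquarone and Noce [1] evaluated these couplings for Gaussian orbitals, either attached to the ions (adiabatic limit) or frozen (anti-adiabatic limit). They found different one-body terms in the two limits, and singled out $dU/da$ and $dX/da$ as the couplings which may be neglected. Kądzielawa et al. [2] obtained the adiabatic couplings with optimized Slater orbitals. Fachin et al. [3] have added velocity-dependent phases to rigid orbitals, at the single-particle level. In all these works the form of the orbitals is assumed. Here the Schrödinger equation determines both their shape and their motion.

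We use atomic units. The ions are at $\mathbf R_{1,2}=(\mp a/2,0,0)$, we put $r_i=|\mathbf r-\mathbf R_i|$, and a prime denotes $\partial/\partial a$ at fixed $\mathbf r$. The one-electron Hamiltonian is

$$
h=-\tfrac12\Delta+v(r_1)+v(r_2),\qquad |v(r)|\le C/r,\qquad v(r)=-Z/r\ \ (r\ge r_0),\tag{2}
$$

with $v$ real and $Z>0$. The bare Coulomb potential of Ref. [1] is a special case.

The isolated atom has a normalized ground state $\phi>0$ of energy $-\kappa^2/2$, at a distance $\delta_0$ from the rest of the spectrum. Outside the core $r\phi$ is a Whittaker function, so that

$$
\phi(r)=A\,r^{\nu-1}e^{-\kappa r}[1+O(1/r)],\qquad \nu=Z/\kappa,\tag{3}
$$

and this expansion can be differentiated. We write $(\rho|\tilde\rho)=\iint\rho(\mathbf r)\tilde\rho(\tilde{\mathbf r})/|\mathbf r-\tilde{\mathbf r}|$ and $U_0=(\phi^2|\phi^2)$.

Let $\psi_\pm$ be the lowest eigenfunctions of $h$ which are even and odd under $x\to-x$, normalized and positive for $x<0$. Their energies $E_\pm$ are isolated, because the Coulomb tail binds in both sectors. They are simple, being the Neumann and Dirichlet ground levels of a half-space. The Wannier functions are $\Psi_{1,2}=(\psi_+\pm\psi_-)/\sqrt2$. With $\rho_{ij}=\Psi_i^*\Psi_j$,

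$$
\begin{gathered}
\epsilon=\tfrac12(E_++E_-),\qquad t=\tfrac12(E_+-E_-),\\
U=(\rho_{11}|\rho_{11}),\quad V=(\rho_{11}|\rho_{22}),\quad X=(\rho_{11}|\rho_{12}),\quad J=(\rho_{12}|\rho_{12}).
\end{gathered}\tag{4}
$$

We shall use two consequences of Hardy's inequality, where $H^k$ denotes the Sobolev spaces. First, after an integration by parts, $h'$ is bounded from $H^1$ to $H^{-1}$, and $\psi_\pm$ are differentiable in $a$ in $H^1$. Second, the absolute charge and the Coulomb potential of a product $fg$ are bounded by $C\|f\|_{H^1}\|g\|_{H^1}$. Remainders of densities are understood in this sense.

Section 2 holds at every distance. The evaluation for a long dimer leads to Eqs. (26), (27) and (29), which are the main results.

## 2. Coupling terms between the adiabatic and the anti-adiabatic limit.

Let the length at time $\theta$ be $a+u$, with $u=u_0e^{-i\omega\theta}+c.c.$ and ionic displacements $u_2=-u_1=u/2$. To first order we write the moving orbitals as

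$$
\psi_\pm+u_0e^{-i\omega\theta}\delta\psi_\pm(\omega)+u_0^*e^{i\omega\theta}\delta\psi_\pm(-\omega).
$$

We determine them from the linear-response equation of Sternheimer's type [4],

$$
(h-E_\pm-\omega)\,\delta\psi_\pm(\omega)=-(h'-E_\pm')\psi_\pm,\qquad\langle\psi_\pm,\delta\psi_\pm\rangle=0.\tag{5}
$$

Its solution is

$$
\delta\psi_\pm(\omega)=\psi_\pm'+\omega(h-E_\pm-\omega)^{-1}\psi_\pm'.\tag{6}
$$

It exists for real $\omega$ below the first excitation of each parity sector, and continues analytically to non-real $\omega$.

These orbitals are orthonormal to first order, and $h(a+u)-i\partial_\theta$ multiplies them by $E_\pm+uE_\pm'$. Non-interacting electrons therefore stay in the space which they span. The local coupling and the SSH coupling are, at every frequency,

$$
g_\epsilon=\epsilon'=\langle\Psi_1,h'\Psi_1\rangle,\qquad \gamma=t'=\langle\Psi_1,h'\Psi_2\rangle.\tag{7}
$$

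In each case the first expression is the adiabatic coupling and the second is the frozen-orbital one. They agree by the Hellmann-Feynman theorem. The orthogonality in Eq. (5) fixes the phases of the orbitals so that Eq. (7) holds; other phases give a unitarily equivalent Hamiltonian.

For frozen orbitals and independent displacements, Ref. [1] writes the shift of the level of site 1 as $g_0u_1+g_{cf}u_2$. A stretch gives $g_{cf}-g_0=2g_\epsilon$. A translation, together with $\partial_x[v(r_1)+v(r_2)]=[h,[h,x]]$, gives $g_{cf}+g_0$. Thus

$$
g_{cf}=g_\epsilon+2t^2\ell,\qquad g_0=-g_\epsilon+2t^2\ell,\qquad \ell=-\langle\Psi_1,x\Psi_1\rangle.\tag{8}
$$

Eqs. (7) and (8) are the dimer form of the known equivalence of the Bloch and Fröhlich pictures [5]. For the stretching mode, any one-body difference between the two limits comes from the trial orbitals.

The two-body terms do depend on the frequency. With $\delta\Psi_{1,2}=(\delta\psi_+\pm\delta\psi_-)/\sqrt2$, the coefficient of $u_0e^{-i\omega\theta}$ in $\rho_{ij}$ is

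$$
\delta\rho_{ij}=\delta\Psi_i(-\omega)\,\Psi_j+\Psi_i\,\delta\Psi_j(\omega).\tag{9}
$$

Varying Eq. (4) gives

$$
\begin{gathered}
g_U=2(\rho_{11}|\delta\rho_{11}),\qquad g_V=2(\rho_{22}|\delta\rho_{11}),\qquad g_J=2(\rho_{12}|\delta\rho_{12}),\\
g_X=(\rho_{11}|\delta\rho_{12})+(\rho_{12}|\delta\rho_{11}).
\end{gathered}\tag{10}
$$

The reflection $x\to-x$ turns $\delta\rho_{12}(\omega)$ into $\delta\rho_{21}(\omega)=\delta\rho_{12}(-\omega)$. Hence exchange and pair hopping have the same coupling $g_J$, while the variation of $(\rho_{22}|\rho_{12})$ is $g_X(-\omega)$. Collecting all terms, $H_{ep}=u_0e^{-i\omega\theta}\mathcal G(\omega)+H.c.$, with

$$
\begin{aligned}
\mathcal G(\omega)={}&g_\epsilon(n_1+n_2)+g_U\sum_in_{i\uparrow}n_{i\downarrow}+g_Vn_1n_2+g_J\mathcal O_J\\
&+\sum_\sigma\sum_{i\ne j}\big[\gamma+g_X(\omega)n_{i,-\sigma}+g_X(-\omega)n_{j,-\sigma}\big]c^\dagger_{i\sigma}c_{j\sigma}.
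\end{aligned}\tag{11}
$$

At $\omega=0$ the couplings (10) are $U',V',J',X'$. For imaginary $\omega$ the operator $(h-E_\pm)/(h-E_\pm-\omega)$ has norm at most one, and it tends strongly to zero as $\omega\to i\infty$. The orbitals then freeze in $H^1$, and the couplings (10) vanish. Eq. (11) thus contains both limits.

## 3. Wannier functions of a long dimer.

Put

$$
\tau=a/\kappa,\qquad T=a^{2\nu-1}e^{-\kappa a}.
$$

Here $\tau$ is the traversal time of Büttiker and Landauer [6]. In Sections 3 and 4, $a\to\infty$ and $\omega$ is real with $|\omega|\tau\le Y$, for an arbitrary fixed $Y$. Constants depend only on $v$ and $Y$.

**One-well functions.** As in Ref. [7], we first fill in one of the wells. Take a large constant $L\ge\max(1,2r_0,4Z/\delta_0)$. Let $\tilde v$ be smooth and radial, with $-Z/\max(r,L)\le\tilde v\le0$ and $\tilde v=-Z/r$ for $r\ge2L$. Set

$$
h_1=-\tfrac12\Delta+v(r_1)+\tilde v(r_2),\qquad b=h-h_1 .
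$$

The ground state $F_1>0$ of $h_1$ has an energy $\lambda\le-\kappa^2/2$, with a gap of at least $3\delta_0/4$. Let $R_\omega$ be $(h_1-\lambda-\omega)^{-1}$ on the complement of $F_1$, and zero on $F_1$. The analogue of Eqs. (5) and (6) is

$$
K_1(\omega)=F_1'+\omega R_\omega F_1',\qquad (h_1-\lambda-\omega)K_1=-(h_1'-\lambda')F_1.\tag{12}
$$

Let $F_2,K_2$ be the mirror images of $F_1,K_1$. We write $\mathbf y=\mathbf r-\mathbf R_1$ and $r=r_1$, and centre $\phi$ on ion 1.

Perturbation theory in the multipole series of $\tilde v(r_2)$ gives expansions of $\lambda$ and $F_1$ to all orders in $1/a$, with exponentially decaying coefficients [8]. They can be differentiated in $a$. Indeed, a truncated series solves the eigenvalue equation up to a residual of the next order in $L^2$, the derivative of this residual obeys the same bound, and $R_0$ is bounded. In particular,

$$
\begin{gathered}
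\lambda=-\tfrac12\kappa^2-Z/a+O(a^{-4}),\qquad\lambda'=O(a^{-2}),\qquad F_1=\phi+O(a^{-2})\ \text{in }H^2,\\
F_1'=\tfrac12\partial_xF_1+O(a^{-3}),\qquad K_1=\tfrac12\partial_x\phi+O(a^{-1})\quad\text{in }H^1 .
\end{gathered}\tag{13}
$$

These estimates do not control the tails along the bond, for which we use a comparison function.

**Comparison function.** For $r\ge L$ let $d=\max(a-r,L)$ and $q_0=r^{-2}+d^{-2}+a^{-1}$, and define

$$
\begin{gathered}
G=\exp\Big(-\int_L^rp\Big),\qquad p=\kappa-\frac{\nu-1}{r}-\frac\nu d-Mq_0,\\
q=\frac1{ar}+\frac1{d^2},\qquad\Theta=\frac1a+\int_L^rq .
\end{gathered}\tag{14}
$$

Put $\mathcal L_\omega=h_1-\lambda-\omega$. Since $\tilde v(r_2)\ge-Z/d$,

$$
\frac{\mathcal L_\omega G}{G}\ge\frac{\kappa^2-p^2}2+\frac{\partial_rp}2+\frac pr-\frac Zr-\frac Zd-\frac{\kappa Y}a
\ge\Big[\kappa M-C_0-C_0\frac{M+M^2}L\Big]q_0 .
$$

The terms linear in $1/r$ and $1/d$ have cancelled, and $C_0$ depends only on $\kappa,Z,Y$.

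We fix $M>2C_0/\kappa$, and then $L\ge8/\kappa$ so large that the bracket is positive, $\kappa/2\le p\le2\kappa$, and the potential in $\mathcal L_\omega$ is positive for $r>L$. Integrating $p$ gives

$$
G\asymp r^{\nu-1}e^{-\kappa r}(a/d)^\nu\quad(r\le a),\qquad G\le CTe^{-\kappa(r-a)/2}\quad(r\ge a).\tag{15}
$$

Since $|\partial_rq|\le2q/L$, we also have

$$
\mathcal L_\omega(G\Theta)\ge G\big[(p-1/r)q-\tfrac12\partial_rq\big]\ge\tfrac14\kappa Gq .
$$

The maximum principle gives $F_1\le CG$. For any $w\in H^1$ it also gives

$$
|w|\le C/a\ \ (r=L),\quad|\mathcal L_\omega w|\le CGq\ \ (r>L)\quad\Longrightarrow\quad w=O(G\Theta).\tag{16}
$$

For $r\ge L+1$ the same bound holds for $\nabla w$, by interior elliptic estimates. Here we use that $q\le C\Theta$, and that $G,q,\Theta$ vary by bounded factors over unit distances.

**Tails.** For $r\le a-3L$ we use the Coulomb factor familiar from the Holstein-Herring method [9],

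$$
\chi=\Big(\frac{a+r_2+r}{a+r_2-r}\Big)^\nu e^{-\nu r/a},\qquad\kappa\,\partial_r\ln\chi=\frac Z{r_2}-\frac Za .\tag{17}
$$

One has $\ln\chi=\nu r\,k(\mathbf y)$, where

$$
k(\mathbf y)=\int_0^1\big(|\mu\mathbf y-a\mathbf e_x|^{-1}-a^{-1}\big)\,d\mu .
$$

The function $k$ is harmonic, vanishes at $\mathbf y=0$, and obeys $|\nabla k|\le1/(ad)$. Hence $|\nabla\ln\chi|\le Cr/(ad)$ and $|\Delta\ln\chi|\le C/(ad)$. Also $\chi\le(a/d)^\nu$.

Let $c(r)$ be a smooth cut-off, equal to 1 for $r\le a-4L$ and to 0 for $r\ge a-3L$. Define

$$
\tilde F=c\,\phi\chi,\qquad\tilde K=\tfrac12c\,(\partial_x\phi)\chi\,e^{\omega r/\kappa}.\tag{18}
$$

By Eq. (3), the gradient acts on $\phi$ and on $\partial_x\phi$ as $-\kappa\mathbf y/r$, up to $O(\phi/r)$. When $\mathcal L_0$ acts on $\tilde F$, the leading cross term of the Laplacian therefore cancels $-Z/r_2+Z/a$, by Eq. (17). When $\mathcal L_\omega$ acts on $\tilde K$, it also cancels $-\omega$. The derivatives of $c$ are confined to a region where $q\asymp1$. Using the atomic equation and its $x$-derivative, we obtain

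$$
\mathcal L_0\tilde F=O(Gq),\qquad\mathcal L_\omega\tilde K=-\tfrac12[\partial_xv(r)]\,\tilde Fe^{\omega r/\kappa}+O(Gq).
$$

On $r=L$ both $F_1-\tilde F$ and $K_1-\tilde K$ are $O(1/a)$, by Eq. (13) and elliptic regularity in the shell $L/2<r<2L$. So Eq. (16) applies to $F_1-\tilde F$.

Next, Eq. (12) reads $\mathcal L_\omega K_1=-\frac12[\partial_xv(r)]F_1+O(Gq)$. Therefore

$$
\mathcal L_\omega(K_1-\tilde K)=O\big(r^{-2}G(\Theta+r/a)\big)+O(Gq)=O(Gq).
$$

The last step uses $\Theta\le Cr/a$ for $r\le a$, and $\Theta\le Cr$, $q\asymp1$ for $r>a$. A second application of Eq. (16) gives

$$
F_1=\tilde F+O(G\Theta),\qquad K_1=\tilde K+O(G\Theta),\tag{19}
$$

with the same bounds for the gradients.

**Overlap densities.** We introduce the position along the bond, $s=(r_1-r_2+a)/2\in[0,a]$, and the excess path $\zeta=r_1+r_2-a\ge0$. Then

$$
r_1=s+\zeta/2,\qquad r_2=a-s+\zeta/2,\qquad d^3\mathbf r=(2\pi r_1r_2/a)\,ds\,d\zeta .
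$$

Since $r_2\le(1+\zeta)d(r_1)$, $r_1-a\le\zeta/2$ and $\Theta\le C(1+\zeta)$, Eq. (15) implies, for $r_1,r_2\ge L$,

$$
\prod_{i=1,2}G(r_i)[1+\Theta(r_i)]\le CT\frac a{r_1r_2}e^{-\kappa\zeta/4}.\tag{20}
$$

In this region the densities $F_1F_2$, $K_1F_2$ and $F_1K_2$ are thus bounded by $CT$, and so is their absolute charge per unit of $s$. In the balls $r_i<L$ they are $O(T)$ in $L^2$.

It follows that their absolute charge is $O(aT)$. Their Coulomb potential is $O(T\ln a)$ everywhere, because the distance between two points is at least the difference of their $s$ coordinates. In particular,

$$
S=\langle F_2,F_1\rangle=O(aT),\qquad S_\omega=\langle F_2,K_1(\omega)\rangle=O(aT).
$$

**Restoring the second well.** The potential $b\in L^2$ is supported in $r_2\le2L$. There $F_1$, $\nabla F_1$ and $K_1$ are $O(T)$ by Eq. (19). Hence $bF_1$, $bK_1$ and $b'F_1=\frac12[b\,\partial_xF_1-\partial_x(bF_1)]$ are $O(T)$ in $H^{-1}$. The functions

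$$
\Phi_\pm=\frac{F_1\pm F_2}{\sqrt{2(1\pm S)}},\qquad\Xi_\pm=\frac{K_1\pm K_2}{\sqrt{2(1\pm S)}}
$$

then satisfy, in that norm,

$$
(h-\lambda)\Phi_\pm=O(T),\qquad(h-\lambda-\omega)\Xi_\pm=-(h'-\lambda')\Phi_\pm+O(T).
$$

As $a\to\infty$, the negative spectrum of $h$ in each parity sector tends to that of the atom, by the usual localization argument (see [8]). The reduced resolvents at $E_\pm+\omega$ are therefore uniformly bounded from $H^{-1}$ to $H^1$.

The first relation gives $E_\pm=\lambda+O(T)$ and $\psi_\pm=\Phi_\pm+O(T)$. Subtracting the second from Eq. (5), and projecting out $\psi_\pm$, gives

$$
\delta\psi_\pm=\Xi_\pm-\langle\Phi_\pm,\Xi_\pm\rangle\Phi_\pm+O(T),\qquad\langle\Phi_\pm,\Xi_\pm\rangle=\pm\frac{S_\omega}{1\pm S}.
$$

Combining the two parities, we have in $H^1$

$$
\Psi_1=F_1-\tfrac12SF_2+O(T),\qquad\delta\Psi_1(\omega)=K_1-\tfrac12SK_2-S_\omega F_2+O(T),\tag{21}
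$$

and the mirror relations on site 2.

## 4. Coupling terms from the hopping and exchange amplitudes.

We first evaluate the overlaps. Let $m=\min(s,a-s)$ and

$$
t_*=2\pi A^2e^{-\nu}a^{2\nu-1}e^{-\kappa a}.
$$

In the region $m\ge8L$, $\zeta\le m$, the cut-offs equal one and $\Theta(r_i)\le C(a^{-1}\ln a+m^{-1})$. Moreover, $r_1/s$, $r_2/(a-s)$ and $(x+a/2)/r_1$ are all $1+O(\zeta/m)$. Eqs. (3) and (17)-(20) give there

$$
\begin{aligned}
F_1F_2\,d^3\mathbf r&=\big[t_*e^{-\kappa\zeta}+O(\mathcal R)\big]\,ds\,d\zeta,\\
K_1F_2\,d^3\mathbf r&=\big[-\tfrac12\kappa e^{\omega s/\kappa}\,t_*e^{-\kappa\zeta}+O(\mathcal R)\big]\,ds\,d\zeta,
\end{aligned}\tag{22}
$$

with $\mathcal R=Te^{-\kappa\zeta/4}(a^{-1}\ln a+m^{-1})$. The rest of space contributes $O(T)$ to the integrals, by the bounds of Section 3. Thus

$$
S=t_*\tau+O(T\ln a),\qquad S_\omega=-\kappa t_*\frac{e^{\omega\tau}-1}{2\omega}+O(T\ln a).\tag{23}
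$$

For the SSH term we start from the identity

$$
E_\pm-\lambda=\frac{\langle\psi_\pm,(h-\lambda)\Phi_\pm\rangle}{1-\frac12\|\psi_\pm-\Phi_\pm\|^2}.
$$

Both $\psi_\pm-\Phi_\pm$ and $(h-\lambda)\Phi_\pm$ are $O(T)$. So are their $a$-derivatives, by the case $\omega=0$ of Section 3. Hence

$$
E_\pm=\lambda\pm t_0+O(aT^2),\qquad E_\pm'=\lambda'\pm t_0'+O(aT^2),\qquad t_0=\langle F_2,bF_1\rangle .
$$

For $x>0$ we have $(h-\lambda)F_2=0$ and $(h-\lambda)F_1=bF_1$. Green's identity then gives

$$
t_0=\int_{x=0}F_1\partial_xF_1\,d\Sigma,\qquad t_0'=\int_{x=0}\big[K_1(0)\partial_xF_1+F_1\partial_xK_1(0)\big]\,d\Sigma .
$$

On this plane $d\Sigma=\pi r_1d\zeta$. To leading order $F_1^2d\Sigma=t_*e^{-\kappa\zeta}d\zeta$, $K_1(0)=-\frac12\kappa F_1$, and $\partial_x$ acts as $-\kappa$. By Eqs. (19) and (20) the integrated errors are $O(Ta^{-1}\ln a)$. Therefore

$$
t=-t_*[1+O(a^{-1}\ln a)],\qquad\gamma=\kappa t_*[1+O(a^{-1}\ln a)].\tag{24}
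$$

The value of $t$ is the known tunnelling formula [9], for which a proof in the case of $H_2^+$ is given in Ref. [10].

Turning to the two-body terms, we insert Eq. (21) into Eq. (9). Let $\phi_i=\phi(r_i)$. In the terms multiplied by $S$ or $S_{\pm\omega}$, the approximations (13) cost only $O(T)$. Hence

$$
\begin{aligned}
\rho_{12}={}&F_1F_2-\tfrac12S(\phi_1^2+\phi_2^2)+O(T),\\
\delta\rho_{12}={}&K_1(-\omega)F_2+F_1K_2(\omega)-S_\omega\phi_1^2-S_{-\omega}\phi_2^2\\
&-\tfrac12S(\phi_1\partial_x\phi_1-\phi_2\partial_x\phi_2)+O(T).
\end{aligned}\tag{25}
$$

Also $\rho_{11}=\phi_1^2+O(1/a)$ and $\delta\rho_{11}=\phi_1\partial_x\phi_1+O(1/a)$.

In the integrals (10), the overlap densities have potential $O(T\ln a)$. Atomic densities on different sites interact with energy $O(1/a)$, and $(\phi_i^2|\phi_i\partial_x\phi_i)=0$ by parity. What remains is

$$
g_X=-U_0S_\omega+O(T\ln a),\qquad g_J=U_0S(S_\omega+S_{-\omega})+O(aT^2\ln a).
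$$

With Eqs. (23) and (24) we obtain, uniformly for $|\omega|\tau\le Y$,

$$
\boxed{\ \frac{g_X(\omega)}{\gamma}=\frac{U_0\tau}2\;\frac{e^{\omega\tau}-1}{\omega\tau}\,\Big[1+O\Big(\frac{\ln a}a\Big)\Big]\ }\tag{26}
$$

$$
\boxed{\ g_J(\omega)=-\kappa U_0\tau^2t^2\;\frac{\sinh\omega\tau}{\omega\tau}\,\Big[1+O\Big(\frac{\ln a}a\Big)\Big]\ }\tag{27}
$$

The ionic core enters the ratios $g_X/\gamma$ and $g_J/t^2$ only through $\kappa$ and $U_0$. The factor $\tau$ appears because the overlap charge is spread evenly along the bond. Orthogonality puts the compensating charge on the ions, where it feels the full repulsion $U_0$.

These couplings are adiabatic when $\omega\tau\ll1$, which for a long dimer is more restrictive than $\omega\ll\delta_0$. When a phonon is absorbed, the correlated-hopping coupling which creates a doubly occupied site in Eq. (11) is $e^{\omega\tau}$ times the one which destroys it.

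## 5. Coupling terms from the local energy and the direct repulsions.

Here the restriction on $\omega\tau$ is unnecessary. Let $\omega$ lie in any compact subset of the complex plane which avoids the real half-lines $|\omega|\ge\delta_0$. We take $L$ so large that $R_{\pm\omega}$ remain bounded.

By Eq. (12), $K_1$ has a multipole expansion to all orders. Its coefficients decay exponentially, since the atomic resolvent preserves exponential decay away from the spectrum. Thus $bK_1$ and $S_\omega$ are $O(a^{-N})$ for every $N$. The derivation of Eq. (21) then gives $\Psi_1=F_1$ and $\delta\Psi_1=K_1$ with this accuracy.

Two atomic response functions are needed. Measure $x$ from ion 1, and let $M_\omega=\frac12(R_\omega+R_{-\omega})$. Let $\phi_{\mathcal E}$ and $M_\omega^{\mathcal E}$ be the corresponding perturbation series for an isolated atom in the potential $-\mathcal Ex$. We define

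$$
\alpha(\omega)=2\langle x\phi,M^0_\omega x\phi\rangle,\qquad
\beta(\omega)=-2\,\partial_{\mathcal E}\big(\phi_{\mathcal E}^2\,\big|\,\phi_{\mathcal E}M_\omega^{\mathcal E}x\phi_{\mathcal E}\big)\Big|_{\mathcal E=0},\tag{28}
$$

and write $\alpha_0,\beta_0$ for their static values. The first is the dynamic polarizability. The Coulomb integral in the second vanishes at $\mathcal E=0$ by parity. Since $M_0^{\mathcal E}x\phi_{\mathcal E}=\partial_{\mathcal E}\phi_{\mathcal E}$, the on-site repulsion in a static field is $U_0-\beta_0\mathcal E^2+\dots$

In the dimer $\mathcal E=Z/a^2$. By rotational symmetry, no multipole of order $l\ge1$ contributes linearly to $\epsilon$ or $U$, and neither does the dipole-quadrupole cross term. Each density $F_i^2$ has a dipole $\alpha_0\mathcal E+O(a^{-5})$ directed towards the other ion, and a quadrupole $O(a^{-3})$. Up to $O(a^{-6})$ we therefore have

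$$
\epsilon=-\frac{\kappa^2}2-\frac Za-\frac{\alpha_0Z^2}{2a^4},\qquad U=U_0-\frac{\beta_0Z^2}{a^4},\qquad V=\frac1a+\frac{2\alpha_0Z}{a^4}.
$$

These expansions can be differentiated, as shown in Section 3.

For the frequency dependence, Eq. (12) gives $K_1(\omega)+K_1(-\omega)=2F_1'+2\omega^2R_\omega R_{-\omega}F_1'$. We use Eq. (13) for $F_1'$, together with $\partial_xF_1=-(h_1-\lambda)xF_1$, and find

$$
\delta\rho_{11}=(F_1^2)'-\omega^2F_1M_\omega xF_1+O(|\omega|^2a^{-3}+a^{-N}).
$$

The first term produces $U'$ and $V'$ in Eq. (10). The density $F_1M_\omega xF_1$ is neutral, with dipole $\frac12\alpha(\omega)+O(a^{-2})$. Its interaction with $F_2^2$ is therefore $\alpha(\omega)/2a^2+O(a^{-3})$. Its interaction with $F_1^2$ is $-\beta(\omega)Z/2a^2+O(a^{-3})$, by Eq. (28). Hence

$$
\boxed{\begin{aligned}
g_\epsilon&=\frac Z{a^2}+\frac{2\alpha_0Z^2}{a^5}+O(a^{-7}),\\
g_U(\omega)&=\frac{Z\omega^2\beta(\omega)}{a^2}+\frac{4\beta_0Z^2}{a^5}+O(|\omega|^2a^{-3}+a^{-7}),\\
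g_V(\omega)&=-\frac{1+\omega^2\alpha(\omega)}{a^2}-\frac{8\alpha_0Z}{a^5}+O(|\omega|^2a^{-3}+a^{-7}).
\end{aligned}}\tag{29}
$$

The first line is the standard polarization force. The factor $1+\omega^2\alpha(\omega)$ is known from the shielding of an oscillating field in an atom [11]. By the oscillator-strength sum rule it falls monotonically from 1 to 0 along the imaginary axis. It thus describes explicitly the passage of $g_V$ from one limit to the other.

For the bare Coulomb potential, $\kappa=Z$, $\nu=1$, $A^2=Z^3/\pi$, $U_0=5Z/8$ and $\alpha_0=9/(2Z^4)$. To find $\beta_0$, set $Z=1$ and write $\phi_{\mathcal E}\propto\phi\exp(\mathcal Ef_1+\mathcal E^2f_2+\dots)$. Then

$$
(\partial_r-\tfrac12\Delta)f_1=x,\qquad(\partial_r-\tfrac12\Delta)f_2=\tfrac12|\nabla f_1|^2-\tfrac94 .
$$

The first equation gives $f_1=x(1+r/2)$. The second gives $(7r^2+r^3)/12$ for the spherical average of $f_2$. The first-order density and the spherical average of the normalized second-order density are

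$$
\rho^{(1)}=x(2+r)\phi^2,\qquad\bar\rho^{(2)}=\tfrac16(r^4+5r^3+11r^2-93)\phi^2 .
$$

Elementary integration gives $(\rho^{(1)}|\rho^{(1)})=267/256$ and $2(\phi^2|\bar\rho^{(2)})=-1923/256$. Restoring $Z$, we get $\beta_0=207/(32Z^5)$. As a check, $2\beta_0$ is the known first-order repulsion correction to the polarizability of helium-like ions [12].

The adiabatic couplings of the Coulomb dimer, for $Za\gg1$, are then

$$
\begin{aligned}
g_\epsilon&\simeq\frac Z{a^2}+\frac9{Z^2a^5},&\gamma&\simeq2Z^4a\,e^{-Za-1},&\frac{dX}{da}&\simeq\frac{5a}{16}\,\gamma,\\
\frac{dV}{da}&\simeq-\frac1{a^2}-\frac{36}{Z^3a^5},\qquad&\frac{dU}{da}&\simeq\frac{207}{8Z^3a^5},\qquad&\frac{dJ}{da}&\simeq-\frac58a^2t^2 .
\end{aligned}\tag{30}
$$

Trial orbitals give different laws. For the Gaussians $e^{-\Gamma^2r^2}$ of Ref. [1], with overlap $S_G=e^{-\Gamma^2a^2/2}$, one has $\gamma\simeq\frac12\Gamma^6a^3S_G$, $X'=O(aS_G)$ and $U'=O(aS_G^2)$. Both $X'/\gamma$ and $U'/\gamma$ then tend to zero, whereas by Eq. (30) both diverge.

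Slater orbitals were used in Ref. [2], and by Hirsch [13] to study correlated hopping in a molecule. With the exponent fixed at $Z$, the integrals of Ref. [2] give $t\simeq-\frac23Z^3ae^{-Za}$ and $X\simeq-\frac5{48}Z^3a^2e^{-Za}$. The ratio $X'/\gamma\simeq5a/32$ does grow with $a$, but it is half the exact value. Their $U'$ is exponentially small, because a rigid orbital cannot polarize.

## 6. Conclusions

With exact orbitals, the adiabatic and anti-adiabatic Hamiltonians of a dimer are two limits of Eq. (11), whose one-body part does not depend on the frequency. For a long dimer, Eqs. (24), (26), (27) and (29) give all six couplings for every potential of the class (2). To our knowledge, the laws (26) and (27) and the result for $g_U$ have not been obtained before.

The ratios of the couplings turn out to be sensitive to the use of trial orbitals. At large distance, the correlated-hopping coupling always exceeds the SSH coupling. So does $dU/da$ whenever $\beta_0\ne0$, as is the case for bare Coulomb ions.

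The explicit formulas are asymptotic. We have not computed the constants in the error terms, so we make no numerical claim for a particular material. As in Refs. [1,2], the repulsion is projected onto one orbital per site. Its higher-order effects through other orbitals are omitted, and Eq. (26) suggests that they matter once $U_0\tau$ is large. For bare Coulomb ions $U_0\tau=5a/8$, so at large $Z$ the range $1/Z\ll a\lesssim1$ is asymptotic while $U_0\tau$ remains moderate.
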